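# The limits of hyperkähler Kirwan surjectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the hyperkähler Kirwan map for semistable $GL_r$-Higgs bundles of degree zero, on a curve of genus at least two, is surjective if and only if $r\le 3$. In rank three we construct an equivariantly perfect stratification and compute the equivariant Poincaré series. We also disprove hyperkähler Kirwan surjectivity for linear actions of compact connected groups.

## 1. Introduction

Let $C$ be a smooth projective complex curve of genus $g\ge2$, with canonical bundle $\omega$. Let $X_r$ be the stack of semistable Higgs bundles of rank $r$ and degree $0$. This is the degree that corresponds to representations of $\pi_1(C)$.

Scaling the Higgs field retracts the stack of all Higgs bundles onto the stack $\mathrm{Bun}_r$ of vector bundles. Restriction therefore gives the *hyperkähler Kirwan map*
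$$\kappa_r: H^*(\mathrm{Bun}_r)\longrightarrow H^*(X_r).$$
In gauge theory, this is the map from $H^*(B\mathcal G)$ to the $\mathcal G$-equivariant cohomology of the space of semistable Higgs bundles, where $\mathcal G$ is the gauge group.

For vector bundles, Atiyah and Bott [AB] proved the analogous map surjective by equivariant Morse theory. The space of Higgs bundles is singular, so their argument does not apply. Daskalopoulos, Weitsman, Wentworth and Wilkin [DWWW] developed a singular Morse theory in rank two. Wentworth and Wilkin [WW] extended it to rank two stable pairs and suggested using it in higher rank. Behind this programme is the conjecture that the Kirwan map of a hyperkähler quotient is surjective (see [HP]).

### Previous results

* In coprime rank and degree the Kirwan map is surjective. This is due to Hausel–Thaddeus [HT] in rank two and to Markman [Mar] in general.
* In degree zero, $\kappa_2$ is surjective [DWWW]. Surjectivity also holds for rank two pairs [WW] and for $U(2,1)$-Higgs bundles [WW2].
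* Markman's theorem was recently extended to singular moduli problems for BPS cohomology [DHKSV, DH]. That is a subspace of Borel–Moore homology, and these results do not decide whether $\kappa_r$ is surjective.
* For quotients of quaternionic vector spaces, surjectivity holds for tori [Ko] and for quiver varieties [MN1].
* Surjectivity fails for Higgs bundles whose structure group has disconnected centre [Hi, CNS], and for a quotient of the nonlinear space $T^*(SL_n\times\mathbb C^n)$ [MN2]. These failures are detected by a finite centre. An example in a different setting, attached to non-symmetric Cartan matrices, appears in [VV].

To my knowledge, the question was open for $\kappa_r$ for every $r\geq3$, and for general linear actions of connected groups.

### New results

**Theorem A.** *The map $\kappa_r$ is surjective if and only if $r\le3$.*

So for $r\ge4$, no stratification with open stratum $X_r$ is equivariantly perfect. In particular, the Morse stratification cannot be repaired by regrouping strata as in [WW].

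The obstruction comes from holomorphic triples. Let $\mathcal Z$ be the stack of maps $\phi:V\to W$ between rank two bundles, with $\deg V=g-1$ and $\deg W=3g-3$, such that the Higgs bundle $(V\oplus W\omega^{-1},\phi)$ is semistable. Write $b_i$ for Betti numbers.

**Theorem B.** $\;b_{2g}(\mathcal Z)\ \ge\ b_{2g}(\mathrm{Bun}_2\times \mathrm{Bun}_2)+g(2g+1)$.

Thus the surjectivity theorem of [WW] for pairs does not extend to triples.

Write $P$ for the Poincaré series in the variable $t$. Put
$$J=\frac{(1+t)^{2g}}{1-t^2},\qquad q=t^{4g-4},\qquad S_k=P(\mathrm{Sym}^kC),\qquad S_k=0\ \text{ for }k<0 .$$

**Theorem C.** *The stack of rank three, degree zero Higgs bundles has a perfect stratification with open stratum $X_3$. With $\epsilon_0=1$ and $\epsilon_c=2$ for $c>0$,*
$$P(X_3)=P(\mathrm{Bun}_3)-q^2J^2\sum_{k\ge2}(k-1)t^{2k}S_k+q^3J\sum_{n\ge1}\sum_{c\ge0}\epsilon_c\,(J-S_{n-c})(J-S_{n+2c}).$$

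Finally, let a compact connected group $K$ act unitarily on a complex vector space $\mathsf V$. Let $M$ be the hyperkähler quotient of $T^*\mathsf V$ at a nonzero central level.

**Theorem D.** *The Kirwan map $H^*(BK)\to H^*(M)$ is not surjective in the following cases.*

1. *$K=SU(2)\times U(1)$ and $\mathsf V=(\mathbb C^2\otimes\chi)\oplus(\mathbb C^2)^{\oplus n}$, where $n\ge2$ and $\chi$ is the standard character of $U(1)$. Here $K$ acts freely on the level set, and surjectivity fails in degree $2n-2$.*
2. *$K=U(2)$ and $\mathsf V=\bigoplus_{i=1}^n\mathbb C^2\otimes\det^i$, where $n\ge3$. Here the stabilizers are finite, and the Kähler moment map of $\mathsf V$ is proper.*

Tensoring by a line bundle extends Theorem A to all degrees $d$ divisible by $r$. We do not settle the degrees with $1<\gcd(r,d)<r$.

### Conventions and standard facts

Cohomology has rational coefficients, and $H^*([Y/G])=H^*_G(Y)$. The cohomology of an increasing union of finite type open substacks is the inverse limit of their cohomologies. We write $\mathrm{Pic}=\mathrm{Bun}_1$ for the *stack* of line bundles of a fixed degree, and we usually omit degrees.

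On a stack carrying universal bundles, a class is *tautological* if it is a polynomial in the Künneth components of their Chern classes. We use three standard facts.

**(F1)** [AB] The ring $H^*(\mathrm{Bun}_r)$ is tautological, and
$$P(\mathrm{Bun}_r)=\frac{\prod_{i=1}^r(1+t^{2i-1})^{2g}}{(1-t^{2r})\prod_{i=1}^{r-1}(1-t^{2i})^2}.$$
In particular $P(\mathrm{Pic})=J$.

**(F2)** [Mac] The Abel–Jacobi map induces a surjection $H^*(\mathrm{Pic})\to H^*(\mathrm{Sym}^kC)$, and
$$\sum_k S_ku^k=\frac{(1+ut)^{2g}}{(1-u)(1-ut^2)}.$$
In particular $P(\mathrm{Bun}_2)=J\sum_k t^{2k}S_k$.

**(F3)** [AB, Prop. 13.4] Suppose a central circle acts trivially on a $G$-space and with nonzero weight on an equivariant vector bundle. Then the equivariant Euler class of that bundle is not a zero divisor.

## 2. Failure in rank at least four

### 2.1 Reduction to graded Higgs bundles

A *graded Higgs bundle* is a Higgs bundle $E=\bigoplus E_i$ with $\phi(E_i)\subset E_{i+1}\otimes\omega$.

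**Lemma 2.1.** *Let $\mathcal F$ be the stack of semistable graded Higgs bundles with prescribed ranks and degrees, of total rank $r$ and total degree $0$. If $\kappa_r$ is surjective, then $H^*(\mathcal F)$ is generated by the tautological classes of the $E_i$.*

*Proof.* Write $X_r=[R/G]$, where $G=GL_r$ and $R$ is Simpson's quasi-projective scheme of semistable Higgs bundles framed at a point [Si]. Let $\mathbb C^*$ scale the Higgs field. Tautological classes lift to $\mathbb C^*$-equivariant classes. By Leray–Hirsch, they generate $H^*_{G\times\mathbb C^*}(R)$ over $H^*(B\mathbb C^*)$.

The prescribed ranks determine a cocharacter $\lambda$ of $G$, with centralizer $G^\lambda$. Put $\gamma(z)=(\lambda(z),z)$. Then $\mathcal F$ is open and closed in $[R^\gamma/G^\lambda]$. Let
$$\Gamma=G^\lambda\times\mathbb C^*=G^\lambda\times\gamma(\mathbb C^*).$$
The second decomposition gives $H^*_\Gamma(R^\gamma)=H^*_{G^\lambda}(R^\gamma)[h]$ with $\deg h=2$. We obtain a restriction map
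$$\rho:H^*_\Gamma(R)\to H^*(\mathcal F)[h].$$

By the flag bundle theorem, $H^*_\Gamma(R)$ is generated by $H^*_{G\times\mathbb C^*}(R)$ and $H^*(B\Gamma)$. On the fixed locus, the universal bundle is the sum of the $E_i$, each twisted by a character of $\gamma(\mathbb C^*)$. So every polynomial in the image of $\rho$ has tautological coefficients.

By the localization theorem [Hs, Ch. III], the cohomology of $(R,R^\gamma)$, equivariant for a maximal torus of $\Gamma$, is annihilated by a product of characters that are nontrivial on $\gamma$. The Weyl group of $\Gamma$ fixes $\gamma$. Multiplying the Weyl conjugates of this product gives a class $s\in H^*(B\Gamma)$ which annihilates $H^*_\Gamma(R,R^\gamma)$ and has the form
$$s=ah^m+(\text{lower powers of }h),\qquad a\in\mathbb Q^*.$$
For every $\alpha\in H^*(\mathcal F)$, the class $s\alpha$ therefore lies in the image of $\rho$. Its coefficient of $h^m$ is $a\alpha$, so $\alpha$ is tautological. ∎

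### 2.2 Proof of Theorem B

Let $T\subset\mathcal Z$ be the closed locus where $\det\phi$ vanishes identically. Put $U=\mathcal Z\setminus T$ and $\beta=\binom{2g}{2}$. We bound from below both the kernel and the image of $H^{2g}(\mathcal Z)\to H^{2g}(U)$.

**Step 1: line bundles on $T$.** Let $\phi\in T$. Since $\deg V>0$, semistability forces $\phi\ne0$. So $L=\ker\phi$ and the saturation $A\subset W$ of $\operatorname{im}\phi$ are line bundles.

Both $L$ and $V\oplus A\omega^{-1}$ are Higgs subbundles. Hence $\deg L\le0$ and $\deg A\le g-1$. But $V/L$ injects into $A$ and has degree $g-1-\deg L\ge g-1$. Therefore $\deg L=0$ and $V/L=A$.

So $\phi$ has constant rank one on $T\times C$. Giving $T$ its reduced structure, we obtain a morphism
$$(L,A):T\to\mathrm{Pic}^0\times\mathrm{Pic}^{g-1}.$$

**Step 2: the kernel.** Let $\mathcal N$ be the stack of pairs $(D,s)$ with $D\in \mathrm{Pic}^{2g-2}$ and $s\in H^0(D)$. It retracts onto $\mathrm{Pic}^{2g-2}$, and its open part $\{s\neq0\}$ is $\mathrm{Sym}^{2g-2}C$. Put
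$$I=\ker\big(H^*(\mathrm{Pic}^{2g-2})\to H^*(\mathrm{Sym}^{2g-2}C)\big).$$

Choose a graded linear lift of $I$ to $H^*(\mathcal N,\{s\ne0\})$, and pull it back along $\det:\mathcal Z\to\mathcal N$. This maps $I$ to the local cohomology $H^*(\mathcal Z,U)$, which is a module over $H^*(T)$. Step 1 then gives a linear map
$$\Psi:\ I\otimes H^*(\mathrm{Pic}^0\times\mathrm{Pic}^{g-1})\to H^*(\mathcal Z,U)\to H^*(\mathcal Z).$$
Classes in its image vanish on $U$.

To see that $\Psi$ is injective, consider
$$\sigma:\mathrm{Pic}^{2g-2}\times\mathrm{Pic}^0\times\mathrm{Pic}^{g-1}\to T,\qquad (D,L,A)\mapsto\big(0\oplus\mathrm{id}:L\oplus A\to LD\oplus A\big).$$
The associated Higgs bundle is semistable, because it is the sum of the stable degree zero Higgs bundles $L$, $LD\omega^{-1}$ and $A\oplus A\omega^{-1}$. By construction $\sigma^*\Psi(x\otimes y)=x\otimes y$, so $\Psi$ is injective.

By (F2),
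$$P(I)=\sum_{i\ge 2g-1}[u^i]\frac{(1+ut)^{2g}}{1-ut^2}=2g\,t^{2g-1}+(1+\beta)t^{2g}+\cdots .$$
Since $J^2=1+4gt+\cdots$, we conclude that
$$\dim\ker\big(H^{2g}(\mathcal Z)\to H^{2g}(U)\big)\ \ge\ 8g^2+1+\beta. \tag{1}$$

**Step 3: injective maps.** Let $Q\supset U$ be the stack of all injective maps $\phi:V\to W$ with the given ranks and degrees. The map $Q\to\mathrm{Bun}_2$ that remembers $W$ is smooth and projective. Its fibre is the Quot scheme of torsion quotients of $W$ of length $2g-2$, which has dimension $4g-4$. So $\dim Q=8g-8$. By duality, the map that remembers $V$ is also smooth.

We use the diagonal argument of Ellingsrud–Strømme [ES]. The diagonal of $\mathrm{Quot}\times\mathrm{Quot}$ is the zero locus of the section $V_1\to W\to W/V_2$ of the vector bundle $\mathrm{Hom}(V_1,W/V_2)$, of rank $4g-4$. By Grothendieck–Riemann–Roch, its class has a Künneth decomposition into tautological classes. Hence $H^*(\mathrm{Quot})$ is tautological. By Leray–Hirsch, $H^*(Q)$ is tautological and $P(Q)=P(\mathrm{Bun}_2)P(\mathrm{Quot})$.

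Taking $W$ split, the Białynicki-Birula decomposition gives the standard formula [Bi]
$$P(\mathrm{Quot})=\sum_{k+l=2g-2}t^{2k}S_kS_l.$$
By (F1) and (F2),
$$P(\mathrm{Bun}_2)-P(\mathrm{Quot})=\sum_{i\ge2g-1}[u^i]\frac{(1+ut)^{2g}(1+ut^3)^{2g}}{(1-ut^2)^2(1-ut^4)}=2g\,t^{2g-1}+(1+2\beta)t^{2g}+\cdots .$$
Multiplying by $P(\mathrm{Bun}_2)=1+2gt+\cdots$ gives
$$b_{2g}(Q)=b_{2g}(\mathrm{Bun}_2\times\mathrm{Bun}_2)-(4g^2+1+2\beta).\tag{2}$$

**Step 4: the image.** We show that $Q\setminus U$ has codimension at least $2g-1$.

The maximal destabilizing Higgs subbundle of a point of $Q\setminus U$ is unique, hence graded. It is given by subbundles $V'\subset V$ and $W'\subset W$ with $\phi(V')\subset W'$. Let $v,w$ be their degrees. Since $\phi$ is injective, $\operatorname{rk}V'\le\operatorname{rk}W'$. The pair $(0,W)$ has Higgs degree $1-g<0$, so three cases remain.

* *Ranks $(0,1)$.* Then $w\ge2g-1$. Such bundles $W$ have codimension $2w-\deg W+g-1\ge2g$ in $\mathrm{Bun}_2$.
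* *Ranks $(1,2)$.* Then $v\ge g$. Such bundles $V$ have codimension $2v-\deg V+g-1\ge2g$.
* *Ranks $(1,1)$.* Then $v+w\ge2g-1$ and $V'=V\cap W'$. The stack of pairs $W'\subset W$ has dimension $6g-6-2w$. The subsheaf $V$ is determined by two effective divisors of total degree $2g-2$ and an element of $\mathrm{Hom}(V/V',W'/V')\cong\mathbb C^{w-v}$. The total dimension is $8g-8-(v+w)$, so the codimension is at least $2g-1$.

The stack $Q$ is smooth and $2g<2(2g-1)$. So $H^{2g}(Q)\to H^{2g}(U)$ is injective. Its image is tautological, and therefore lies in the image of $H^{2g}(\mathcal Z)$. Adding (1) and (2),
$$b_{2g}(\mathcal Z)-b_{2g}(\mathrm{Bun}_2\times\mathrm{Bun}_2)\ \ge\ 4g^2-\beta=g(2g+1).\qquad∎$$

### 2.3 Proof of Theorem A for $r\ge4$

Consider graded Higgs bundles with $E_0=V$ and $E_1=W\omega^{-1}$ as above, with $E_2=0$, and with $E_3$ of rank $r-4$ and degree $0$. The semistable ones form the stack $\mathcal Z\times\mathrm{Bun}^{ss}_{r-4}$.

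Suppose $\kappa_r$ is surjective. By Lemma 2.1, this stack has tautological cohomology. Restricting to a point of the second factor shows that $H^*(\mathrm{Bun}_2\times\mathrm{Bun}_2)\to H^*(\mathcal Z)$ is surjective. This contradicts Theorem B. ∎

## 3. A criterion for perfection on singular stacks

In this section an *object* is either a Higgs bundle or a morphism of Higgs bundles. Let $\mathcal Y$ be a finite type open substack of the stack of objects with given ranks and degrees. Let $Z$ be a finite type open substack of the stack of pairs $(E',E'')$ of objects, also with given ranks and degrees. Over $Z$ we have two stacks of extensions:
$$N^+=\{0\to E'\to E\to E''\to0\},\qquad N=\{0\to E''\to E\to E'\to0\}.$$

We say that $Z$ *defines a stratum* $S\subset\mathcal Y$ if the following hold.

* **(a)** $\mathrm{Hom}(E',E'')=0$ at every point of $Z$.
* **(b)** The middle terms of all extensions in $N^+$ and $N$ lie in $\mathcal Y$.
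* **(c)** The map $N^+\to\mathcal Y$ is proper, its fibres have at most one point, and its image is $S$.
* **(d)** An extension in $N$ has middle term in $S$ only if it splits.

By (a), the fibres of $N\to Z$ are the vector spaces $\mathrm{Ext}^1(E',E'')$, whose dimensions may jump. We regard $Z\subset N$ as the zero section. The next lemma plays the role of the Morse–Bott lemma of [WW].

**Lemma 3.1.** *If $Z$ defines a stratum $S$, then pullback is an isomorphism $H^*(\mathcal Y,\mathcal Y\setminus S)\to H^*(N,N\setminus Z)$.*

*Proof.* We use Braden's theorem [Br]; see [DG] for the version without normality assumptions. Let $\mathbb C^*$ act on a variety $Y$. Write $i_\pm:Y^0\to Y^\pm$ and $p_\pm:Y^\pm\to Y$ for the maps relating the fixed locus to the attracting and repelling loci. The theorem says that the base change map
$$i_+^*p_+^!\mathbb Q\to i_-^!p_-^*\mathbb Q$$
is an isomorphism. This statement is local on $Y^0$.

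Choose $m\gg0$ and write $\mathcal Y=[Y/G]$. Here $Y$ parametrizes objects together with a basis of the sections of each constituent bundle, twisted by $\mathcal O(m)$. Let $\nu$ be the cocharacter of $G$ that scales the basis vectors allotted to $E'$. Let $G^0$ be its centralizer, and let $G^\pm=G^0\ltimes U^\pm$ be its parabolic subgroups. For an open subset $Y^0$ of the fixed locus of $\nu$, we have
$$Z=[Y^0/G^0],\qquad N^+=[Y^+/G^+],\qquad N=[Y^-/G^-].$$

By (c), the preimage $Y_S\subset Y$ of $S$ is homeomorphic to $G\times_{G^+}Y^+$. It therefore contains $U^-\times Y^+$ as an open subset. By (a) and (d), the preimage of $S$ in $Y^-$ is $U^-\times Y^0$.

Let $\mathcal K$ be the $!$-restriction of $\mathbb Q_Y$ to $Y_S$. Let $\mathcal K'$ be the $!$-restriction of $\mathbb Q_{Y^-}$ to $U^-\times Y^0$. Pullback of local cohomology is induced by the base change map
$$\mathcal K|_{U^-\times Y^0}\to\mathcal K'.$$

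Both complexes are $U^-$-equivariant. So $!$-restriction along $\{1\}\subset U^-$ equals ordinary restriction shifted by $-2\dim U^-$. Applying this restriction to the last map gives Braden's map. Hence the last map is an isomorphism.

Finally, $\nu$ contracts $Y^+$ onto $Y^0$. Thus
$$H^*(\mathcal Y,\mathcal Y\setminus S)=H^*_{G^0}(Y^+,\mathcal K)=H^*_{G^0}(Y^0,\mathcal K)\cong H^*_{G^0}(Y^0,\mathcal K')=H^*(N,N\setminus Z).\qquad∎$$

The next lemma handles the jumps in dimension. It is an instance of the Fourier–Sato transform [KS, §3.7], and is related to dimensional reduction in Donaldson–Thomas theory [Da].

**Lemma 3.2.** *Let $\partial:F^0\to F^1$ be a map of vector bundles on $Z$. Let $N\subset F^0$ and $N^\vee\subset (F^1)^*$ be the fibrewise kernels of $\partial$ and $\partial^*$. Put $\delta=\operatorname{rk}F^0-\operatorname{rk}F^1$. Then, as $H^*(Z)$-modules,*
$$H^*(N,N\setminus Z)\cong H^{*-2\delta}(N^\vee,N^\vee\setminus Z).$$

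*Proof.* Write $\pi$ for every projection to $Z$. Consider
$$\Pi=\{(v,\xi)\in F^0\oplus(F^1)^*:\ \operatorname{Re}\xi(\partial v)\ge0\}.$$
The fibre of $\Pi\to F^0$ over $v$ is the whole fibre of $(F^1)^*$ if $\partial v=0$. Otherwise it is a closed half-space, whose compactly supported cohomology vanishes. Hence
$$\pi_!\mathbb Q_\Pi\cong\pi_!\mathbb Q_N[-2\operatorname{rk}F^1].$$
By symmetry, $\pi_!\mathbb Q_\Pi\cong\pi_!\mathbb Q_{N^\vee}[-2\operatorname{rk}F^0]$. For a cone, $\pi_!\mathbb Q$ computes local cohomology along the zero section. ∎

Now suppose that $Z$ defines a stratum $S$. Suppose also that $N$ is the stack of Higgs extensions of a constituent $A$ of $E'$ by a constituent $B$ of $E''$. Let $Z^\sharp$ be the stack of points of $Z$ together with a **nonzero** Higgs morphism $B\to A$.

**Proposition 3.3.** *If $H^*(Z)\to H^*(Z^\sharp)$ is surjective, then so is $H^*(\mathcal Y)\to H^*(\mathcal Y\setminus S)$, and*
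$$P(\mathcal Y)-P(\mathcal Y\setminus S)=q^{\operatorname{rk}A\cdot\operatorname{rk}B}\big(P(Z)-P(Z^\sharp)\big).$$

*Proof.* By (a), the Higgs complex $R\mathrm{Hom}(A,B)$ on $Z$ is represented by vector bundles $F^0\to F^1$ in degrees $1$ and $2$. We may choose both of weight one for the central $\mathbb C^*$ that scales $E''$. The fibrewise kernel is $N$. Riemann–Roch gives $\delta=(2g-2)\operatorname{rk}A\operatorname{rk}B$. Serre duality gives $\mathrm{Ext}^2(A,B)^*=\mathrm{Hom}(B,A)$, so $N^\vee\setminus Z=Z^\sharp$.

By Lemma 3.2 and the hypothesis, $H^*(N,N\setminus Z)$ is isomorphic to the ideal $\ker(H^*(Z)\to H^*(Z^\sharp))$, shifted by $2\delta$. By (F3), the Euler class $e(F^0)$ acts injectively on this ideal.

On the other hand, $e(F^0)$ vanishes on $N\setminus Z$, where $F^0$ has a nowhere zero section. So the connecting map $H^{*-1}(N\setminus Z)\to H^*(N,N\setminus Z)$ is zero. Hence $H^*(N,N\setminus Z)\to H^*(N)$ is injective.

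By Lemma 3.1, $H^*(\mathcal Y,\mathcal Y\setminus S)\to H^*(\mathcal Y)$ is then injective. Both claims follow from the long exact sequence. ∎

**Remark 3.4.** In each application below, $S$ is the locus where there is a rank one Higgs subsheaf of the largest degree allowed in $\mathcal Y$. The quotient has no rank one Higgs subsheaf of that degree or higher. This gives (a).

Such a subsheaf is saturated and unique. So $N^+\to\mathcal Y$ is a relative Quot scheme whose fibres have at most one point, which gives (c). In an extension belonging to $N$, such a subsheaf maps isomorphically onto the quotient line bundle, which gives (d). Only (b) remains to be checked.

## 4. Surjectivity in ranks two and three

Rank one is trivial, since $X_1=\mathrm{Pic}\times H^0(\omega)$.

### 4.1 Pairs

Let $\mathcal P_{\le m}$ be the stack of pairs $(V,s)$, where $V$ has rank two and fixed degree $d$, and $s\neq0$ is a section with at most $m$ zeros, counted with multiplicity. It is smooth of dimension $d+2g-2$, because the obstruction space vanishes when $s\ne0$ [WW, §2.2].

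**Lemma 4.1.** *The ring $H^*(\mathcal P_{\le m})$ is tautological, and $P(\mathcal P_{\le m})=J\sum_{k\le m}t^{2k}S_k$.*

*Proof.* Pairs with exactly $k$ zeros are extensions $0\to\mathcal O(D)\to V\to L\to0$ with $\deg D=k$. They form a vector bundle stack $\mathcal P_k$ over $\mathrm{Sym}^kC\times\mathrm{Pic}$. By Riemann–Roch, it has codimension $k$ in $\mathcal P_{\le k}$.

On $\mathcal P_{\le k}\times\mathrm{Sym}^kC$, let $V^{[k]}$ be the rank $2k$ bundle with fibre $H^0(V|_D)$. Its section $s|_D$ has zero scheme $\mathcal P_k$, of codimension $2k$. So the Gysin map $H^{*-2k}(\mathcal P_k)\to H^*(\mathcal P_{\le k})$ sends $y\in H^*(\mathrm{Sym}^kC)$ to
$$\int_{\mathrm{Sym}^kC}y\cdot c_{2k}(V^{[k]}).$$
This class is tautological by Grothendieck–Riemann–Roch.

The space $H^*(\mathcal P_k)$ is spanned by products of such $y$ with tautological classes of $\det V$. So the whole image of the Gysin map is tautological. By induction on $k$, the Gysin sequences are short exact and $H^*(\mathcal P_{\le k})$ is tautological. ∎

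### 4.2 Rank two

Fix $n\ge0$. Let $\mathcal B(c)$ be the stack of rank two Higgs bundles of degree $-n$ whose rank one Higgs subsheaves all have degree at most $c$. Like every stack of Higgs bundles of fixed rank and degree with bounded Harder–Narasimhan slopes, it is of finite type.

Suppose $n+2c>0$. Let $Z$ consist of pairs $(L,L')$ of Higgs line bundles of degrees $c$ and $-n-c$. Condition (b) is clear, so $Z$ defines the stratum $\mathcal B(c)\setminus\mathcal B(c-1)$.

Scaling the Higgs fields identifies $Z^\sharp\to Z$, up to homotopy, with
$$\mathrm{Pic}\times\mathrm{Sym}^{n+2c}C\to\mathrm{Pic}\times\mathrm{Pic}.$$
By (F2), Proposition 3.3 applies. For $n=0$ this reproves the surjectivity of $\kappa_2$ from [DWWW]. For $n\ge1$ and $e\in\{-1,0\}$ it gives
$$P(\mathcal B(e))=P(\mathrm{Bun}_2)-qJ\sum_{c>e}(J-S_{n+2c}).\tag{3}$$

### 4.3 Higgs pairs

Fix $n\ge1$ and $e\in\{-1,0\}$. For $e\le c\le n$, let $\mathcal H(c)$ be the stack of nonzero Higgs morphisms $f:B\to A$ such that

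* $A$ is a Higgs line bundle of degree $n$;
* $B\in\mathcal B(c)$;
* $\deg\ker f\le e$.

**Lemma 4.2.** *The ring $H^*(\mathcal H(e))$ is generated by the tautological classes of $A$ and $B$, and*
$$P(\mathcal H(e))=J^2\sum_{k\le2n+e}t^{2k}S_k-qJ\sum_{c>e}S_{n-c}(J-S_{n+2c}).\tag{4}$$

*Proof.* A rank one subsheaf of $B$ either lies in $\ker f$ or injects into $A$. So for $c=n$ the condition $B\in\mathcal B(n)$ is automatic. If $f$ has $k$ zeros, then $\deg\ker f=k-2n$. Scaling the Higgs fields therefore retracts $\mathcal H(n)$ onto $\mathrm{Pic}\times\mathcal P_{\le2n+e}$, with $V=B^*\otimes A$. By Lemma 4.1, its cohomology is tautological, and its Poincaré series is the first term of (4).

Now let $e<c\le n$. At a point of $\mathcal H(c)\setminus\mathcal H(c-1)$ there is a Higgs line subbundle $L\subset B$ of degree $c$. We have $f|_L\ne0$, because $c>e$. Let $Z$ consist of the pairs of objects
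$$E'=(L\xrightarrow{\ \ne0\ }A),\qquad E''=(L'\to0),\qquad \deg L=c,\quad\deg L'=-n-c.$$

In an extension of either kind, $B\in\mathcal B(c)$, and $\ker f$ injects into $L'$. Since $\deg L'\le-1\le e$, condition (b) holds. So $Z$ defines the stratum $\mathcal H(c)\setminus\mathcal H(c-1)$.

Here $N$ is the stack of Higgs extensions of $L$ by $L'$, since $f$ must be the composite $B\to L\to A$. Up to homotopy, $Z^\sharp\to Z$ is
$$\mathrm{Pic}\times\mathrm{Sym}^{n-c}C\times\mathrm{Sym}^{n+2c}C\longrightarrow\mathrm{Pic}\times\mathrm{Sym}^{n-c}C\times\mathrm{Pic},$$
with the Abel–Jacobi map on the last factor.

By (F2) and Proposition 3.3, the map $H^*(\mathcal H(c))\to H^*(\mathcal H(c-1))$ is surjective. Its kernel has Poincaré series $qJS_{n-c}(J-S_{n+2c})$. Descending from $c=n$ to $c=e+1$ proves the lemma. ∎

### 4.4 Proof of Theorem C, and of Theorem A for $r=3$

Let $E$ be a Higgs bundle of rank three and degree zero. Let $a(E)$ and $b(E)$ be the largest degrees of its Higgs subsheaves of ranks one and two respectively, or $-\infty$ if there are none. Duality $E\mapsto E^*$ exchanges $a$ and $b$.

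Put $\mathcal Y(n,m)=\{a\le n,\ b\le m\}$, a finite type open substack. Following the idea of [WW, §2.1], we filter by the more destabilizing of the two quantities:
$$X_3=\mathcal Y(0,0)\subset\mathcal Y(1,0)\subset\mathcal Y(1,1)\subset\mathcal Y(2,1)\subset\mathcal Y(2,2)\subset\cdots .$$
These substacks exhaust the stack of all Higgs bundles. Up to duality, the steps are
$$\mathcal Y(n-1,n+e)\subset\mathcal Y(n,n+e),\qquad n\ge1,\quad e\in\{-1,0\},$$
and each pair $(n,e)$ occurs once.

At the step $(n,e)$, let $Z$ consist of pairs $(A,B)$, where $A$ is a Higgs line bundle of degree $n$ and $B\in\mathcal B(e)$ has degree $-n$.

Consider an extension of $A$ and $B$ in either order. A rank one Higgs subsheaf injects into $A$ or into $B$, so it has degree at most $n$. A rank two Higgs subsheaf has degree at most $\max(n+e,-n)=n+e$. This proves (b).

Conversely, suppose $E\in\mathcal Y(n,n+e)$ contains a Higgs line bundle $A$ of degree $n$. Then $E/A\in\mathcal B(e)$. So $Z$ defines the stratum added at this step.

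Now $Z^\sharp=\mathcal H(e)$, because the condition on $\ker f$ is automatic for $B\in\mathcal B(e)$. By Lemma 4.2, $H^*(Z)\to H^*(Z^\sharp)$ is surjective. By Proposition 3.3, every restriction map in the filtration is surjective. So the stratification is perfect and $\kappa_3$ is surjective.

By (3), (4) and (F2), the step $(n,e)$ contributes
$$q^2\big(P(Z)-P(Z^\sharp)\big)=q^2J^2\sum_{k>2n+e}t^{2k}S_k-q^3J\sum_{c>e}(J-S_{n-c})(J-S_{n+2c}).$$
The number $2n+e$ runs once through the positive integers. Subtracting all the contributions from $P(\mathrm{Bun}_3)$ gives the formula in Theorem C. The sums converge $t$-adically, since $J-S_k=O(t^{k+1})$. ∎

## 5. Linear actions: proof of Theorem D

In both cases the centre of $K$ is one-dimensional. Multiplication by nonzero quaternions therefore identifies all nonzero central levels $K$-equivariantly. So we may take real level $0$ and complex level $\zeta\ne0$. By the Kempf–Ness theorem, $M$ is the affine quotient $\mu_{\mathbb C}^{-1}(\zeta)/\!/G$, where $G=K_{\mathbb C}$.

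**Case 1.** Use coordinates $x_i\in\mathbb C^2$ and $y_i\in(\mathbb C^2)^*$ for $0\le i\le n$, where the index $0$ belongs to $\mathbb C^2\otimes\chi$. The moment map equations are
$$y_0(x_0)=1,\qquad \sum_{i=0}^n x_i\otimes y_i\ \text{ is a scalar matrix}.$$

The group $G=SL_2\times\mathbb C^*$ acts transitively on the pairs $(x_0,y_0)$ with $y_0(x_0)=1$. The stabilizer of $(e_1,e_1^*)$ is
$$\{(\mathrm{diag}(z,z^{-1}),z^{-1})\}\cong\mathbb C^*.$$

Fix $(x_0,y_0)=(e_1,e_1^*)$. Let $\mathbf x^1,\mathbf x^2,\mathbf y^1,\mathbf y^2\in\mathbb C^n$ collect the first and second coordinates of the remaining $x_i$ and $y_i$. The equations become
$$\mathbf x^1\cdot \mathbf y^2=0,\qquad \mathbf x^2\cdot \mathbf y^1=0,\qquad \mathbf x^2\cdot \mathbf y^2-\mathbf x^1\cdot \mathbf y^1=1 .$$

Give $\mathbb C^{2n}$ the symmetric form $\langle(a,b),(a',b')\rangle=a\cdot b'+a'\cdot b$. Put $u=(\mathbf x^1,\mathbf y^2)$ and $v=(\mathbf x^2,-\mathbf y^1)$. These have weights $1$ and $-1$ under the stabilizer. Thus
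$$\mu_{\mathbb C}^{-1}(\zeta)=G\times_{\mathbb C^*}\{(u,v):\ \langle u,u\rangle=\langle v,v\rangle=0,\ \langle u,v\rangle=1\}.$$

Since $u\neq0$, the action is free. The map $(u,v)\mapsto[u]$ makes $M$ a bundle over the smooth quadric of dimension $2n-2$ in $\mathbb P^{2n-1}$. Its fibre is the affine space $\{v\in\mathbb C^{2n}/\mathbb Cu:\langle u,v\rangle=1\}$. So $M$ has the cohomology of this quadric, and $b_{2n-2}(M)=2$.

The Kirwan map factors through $H^*(B\mathbb C^*)$, which is one-dimensional in degree $2n-2$. So it is not surjective.

This $M$ is a semisimple adjoint orbit of $SO_{2n}(\mathbb C)$. Quotient constructions of this kind are classical; see [KoS] for nilpotent orbits. What is new here is the consequence for the Kirwan map.

**Case 2.** The centre of $U(2)$ acts on $\mathsf V$ with positive weights, so the Kähler moment map is proper. The complex moment map equation is
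$$\sum_{i=1}^n\big(x_i\otimes y_i+i\,y_i(x_i)\,\mathrm{Id}\big)=\mathrm{Id},$$
where the factor $i$ is the summation index.

Suppose a solution is fixed by a nontrivial one-parameter subgroup with weights $(a,b)$ on $\mathbb C^2$. Pairing the equation with its generator gives $a+b=0$. Its weights on $T^*\mathsf V$ are then $\pm a\ne0$. So the solution is the origin, which is impossible.

Closed orbits have reductive stabilizers, so these stabilizers are finite. Hence all stabilizers are finite and all orbits are closed.

So $M$ is an affine orbifold of complex dimension $4n-8$. Its cohomology vanishes above degree $4n-8$. The image of the Kirwan map is therefore spanned by the monomials $c_1^kc_2^l$ with $k+2l\le2n-4$. There are $(n-1)^2$ of these.

Now let $(\mathbb C^*)^n$ scale the summands of $\mathsf V$, and consider a fixed point in $M$. The stabilizer of a representative in $GL_2\times(\mathbb C^*)^n$ contains an $n$-dimensional torus, which lies in a maximal torus of dimension $n+2$. Each index with $(x_i,y_i)\ne0$ gives a character of the maximal torus that is trivial on the smaller torus. These characters are linearly independent, so at most two indices occur.

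For each $i<j$, the solutions supported on $\{i,j\}$ form a zero-dimensional quotient, by the dimension count above. This is a finite set, so the connected torus fixes it pointwise. It contains the two distinct points
$$x_i=e_1,\quad x_j=e_2,\quad y_i=\frac{e_1^*}{1+i+j},\quad y_j=\frac{e_2^*}{1+i+j}$$
and
$$x_i=x_j=e_1,\quad y_i=-y_j=\frac{e_1^*}{i-j}.$$

The fixed locus is therefore finite, with at least $n(n-1)$ points. The Euler characteristic of $M$ equals the number of fixed points. Hence
$$\dim H^*(M)\ge n(n-1)>(n-1)^2,$$
and the Kirwan map is not surjective. ∎
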